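\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rL}{\rho_{\mathsf L}}
\newcommand{\rR}{\rho_{\mathsf R}}
\newcommand{\tmix}{t^N_{\mathrm{mix}}}
\newcommand{\full}{\mathbf{1}}
\newcommand{\emp}{\mathbf{0}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Var}{Var}

\title[Mixing at the triple point: a short proof]{A short proof of the mixing time bounds\\ for the open ASEP at the triple point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

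\begin{abstract}
Ferrari and Schmid showed that the open asymmetric simple exclusion process on $N$ sites, at the triple point and with bias $1-q\asymp N^{-\kappa}$, has a mixing time of order $N^{3/2+\kappa}$ for $\kappa\in[0,\frac12)$. We give a short proof of this theorem which takes place entirely on the segment. It uses monotone couplings, one tagged second class particle, and the classical formula for the mean stationary current. The proof needs no Liggett-type condition on the boundary rates. For $\kappa=\frac12$, it places the mixing time between the orders $N^2$ and $N^2\log N$, which improves both earlier bounds.
\end{abstract}

\maketitle

\section{Introduction}

The open asymmetric simple exclusion process (open ASEP) describes particles which perform biased walks on a segment, never share a site, and are exchanged with a reservoir at each end. Its high density, low density and maximal current phases meet at the triple point, where both reservoirs have density $\frac12$. A perturbation has no drift there, and one expects it to leave the segment on the Kardar--Parisi--Zhang time scale $N^{3/2}$. Ferrari and Schmid \cite{FS} proved that this is the order of the mixing time. The purpose of this paper is to give a simpler proof of their result.

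\subsection{Model and results}

The \textbf{open ASEP} is the following Markov chain $(\eta_t)_{t\ge0}$ on $\{0,1\}^N$. Particles jump to vacant neighboring sites, at rate $1$ to the right and at rate $q\in(0,1)$ to the left. Site $1$ is filled at rate $\alpha>0$ and emptied at rate $\gamma\ge0$. Site $N$ is emptied at rate $\beta>0$ and filled at rate $\delta\ge0$. All rates may depend on $N$. Define $A,C\ge0$ and $B,D\in(-1,0]$ by
\begin{align*}
A,B&=\frac{1}{2\beta}\Big(1-q-\beta+\delta\pm\sqrt{(1-q-\beta+\delta)^2+4\beta\delta}\Big),\\
C,D&=\frac{1}{2\alpha}\Big(1-q-\alpha+\gamma\pm\sqrt{(1-q-\alpha+\gamma)^2+4\alpha\gamma}\Big).
\end{align*}
We call the open ASEP \textbf{near-critical} if
\begin{equation}\label{eq:scaling}
q=\exp(-\psi N^{-\kappa}),\qquad A=\exp(-\tilde AN^{-1/2}),\qquad C=\exp(-\tilde CN^{-1/2})
\end{equation}
for constants $\kappa\in[0,\frac12]$, $\psi>0$ and $\tilde A,\tilde C\in\R$. Writing $\mu_N$ for the stationary distribution, set
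\[
d_N(t):=\max_{\eta}\big\|\P(\eta_t\in\cdot\mid\eta_0=\eta)-\mu_N\big\|_{\mathrm{TV}},
\qquad
\tmix(\varepsilon):=\inf\{t\ge0\colon d_N(t)<\varepsilon\}.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:scaling} with $\kappa\in[0,\frac12)$. Then $\tmix(\varepsilon)\asymp N^{3/2+\kappa}$ for every fixed $\varepsilon\in(0,1)$.
\end{theorem}

This is Theorem 1.1 of \cite{FS}, where it is also assumed that $\alpha+\gamma/q$ and $\beta+\delta/q$ are $1+\mathcal O(N^{-1/2})$. The same proof covers the endpoint $\kappa=\frac12$.

\begin{theorem}\label{thm:half}
Assume \eqref{eq:scaling} with $\kappa=\frac12$. Then $N^2\lesssim\tmix(\varepsilon)\lesssim N^2\log N$ for every fixed $\varepsilon\in(0,1)$.
\end{theorem}

Theorem 1.2 of \cite{FS} gives the bounds $N^2/\log N$ and $N^2\log^3N$ under Liggett's condition $\alpha+\gamma/q=\beta+\delta/q=1$. The order conjectured there is $N^2$. We obtain the lower half of this conjecture, but not the upper half.

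\subsection{Related work}

On a closed segment, cutoff for the ASEP is due to Labb\'e and Lacoin \cite{LL}. With two reservoirs, Gantert, Nestoridi and Schmid \cite{GNS} proved linear mixing times in the high and low density phases, and conjectured the exponent $3/2$ at the triple point. For $q=0$, this exponent was obtained through last passage percolation \cite{S,SS}. Recent work of Schmid and Yang \cite{SY} treats stationary measures and the mixing of light particles away from the triple point. We know of no proof of Theorem~\ref{thm:main} other than the one in \cite{FS}.

Several of our ingredients have precedents. The idea of flushing out second class particles by speeding up a reservoir, and of counting them by a difference of currents, comes from \cite{GNS}. Ferrari and Schmid \cite{FS} saw that at the triple point this difference can be extracted from the formula of Uchiyama, Sasamoto and Wadati \cite{USW}. Proposition~\ref{pro:gap} is a finite-$N$ version of their strict monotonicity statement. The geometric bound on the rank of a second class particle in Lemma~\ref{lem:exit} is due to Bal\'azs and Sepp\"al\"ainen \cite{BS}. Bounding fluctuations by comparing two disjoint regions, as in Lemma~\ref{lem:upper}, is familiar from first passage percolation \cite{AD,Ch}. Lemma~\ref{lem:exp} is an analogue of the identity of Rains \cite{R} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. Special values of the counting parameter of this kind appear in the Bethe ansatz literature \cite{dGE}, and we claim no novelty for that lemma.

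\subsection{Overview of the proof}

The proof in \cite{FS} has three main parts: an asymptotic expansion of the stationary current, a transfer of the moderate deviation bounds of \cite{LS} from $\mathbb Z$ to the half-line and then to the segment, and an iteration over dyadic densities which reduces the number of second class particles from $N$ to order $\sqrt N$. We replace each part by a short argument.

Start an open ASEP $\eta$ and a copy $\eta'$ with a faster right reservoir from the \emph{same} configuration. We pass from $\eta_0$ to the full configuration by filling its vacant sites \emph{from right to left}. Each added particle then starts to the left of all other discrepancies with $\eta'$, and few of those ever overtake it. Once the currents of $\eta'$ and $\eta$ differ by a large multiple of $(1-q)^{-1}\log N$, all added particles have therefore left with high probability, however many there were. This removes the iteration, as well as the censoring inequality and the partially ordered multi-species processes.

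It remains to separate the two currents. Over a time $T=N^{3/2}/(1-q)$, their means differ by order $\sqrt N$. We deduce this from a monotone likelihood ratio, without expanding the current. Their fluctuations over a time $mT$ are at most of order $\sqrt{mN}$. For this we dominate the height function by two independent smaller systems, use one exact exponential moment, and apply the Efron--Stein inequality. The comparison with two smaller systems also shows that the number of particles changes by $o(\sqrt N)$ in time $o(T)$, which gives the lower bound.

The only result on exclusion processes that we quote without proof is the formula for the mean stationary current, Theorem~\ref{thm:USW}. It is also an input in \cite{FS}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} sets up the coupling. Sections~\ref{sec:mean} and~\ref{sec:fluct} treat the mean and the fluctuations of the current. The upper and lower bounds on the mixing time are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

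\subsection{Notation}

Throughout, $q$ is as in \eqref{eq:scaling}, $N$ is sufficiently large, and
\[
\lambda:=1-q\asymp N^{-\kappa},\qquad T:=N^{3/2}/\lambda .
\]
The constants $c,K>0$ may change from line to line. They depend only on $\kappa$, $\psi$ and the values $\tilde A,\tilde C$ of the processes involved. In particular, they do not depend on $B$ or $D$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to factors independent of $N$. We write $\|\cdot\|_2$ for the $L^2$-norm, $\Ber(\rho)$ for the Bernoulli product measure, $\preceq$ for stochastic domination, and $|\eta|$ for the number of particles in $\eta$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Height functions and the basic coupling}

In terms of the \textbf{reservoir densities} $\rL:=1/(1+C)$ and $\rR:=A/(1+A)$, the boundary rates are
\begin{equation}\label{eq:rates}
\alpha=\frac{\lambda\rL}{1+D},\qquad
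\gamma=\frac{|D|\lambda(1-\rL)}{1+D},\qquad
\beta=\frac{\lambda(1-\rR)}{1+B},\qquad
\delta=\frac{|B|\lambda\rR}{1+B}.
\end{equation}
Whenever we vary $\rL$ and $\rR$, or equivalently $C$ and $A$, we keep $q,B,D$ fixed.

A \textbf{height function} for $\eta$ is a map $h\colon\{0,\dots,N\}\to\R$ with $h(x)-h(x-1)=\frac12-\eta(x)$. We attach to each $x$ two independent Poisson clocks, called up and down. Their rates are $(\alpha,\gamma)$ for $x=0$, $(1,q)$ for $0<x<N$, and $(\beta,\delta)$ for $x=N$. When a clock at $x$ rings, we replace $h(x)$ by
\begin{equation}\label{eq:update}
\min_{y\sim x}h(y)+\tfrac12\quad\text{(up)},\qquad\qquad \max_{y\sim x}h(y)-\tfrac12\quad\text{(down)},
\end{equation}
where $y$ ranges over the neighbors of $x$ in $\{0,\dots,N\}$. The increments of $h_t$ then evolve as the open ASEP. The \textbf{current} $\cJ_t(x):=h_t(x)-h_0(x)$ is the net number of jumps from $x$ to $x+1$, where $0$ and $N+1$ stand for the reservoirs. We set $\cJ_t:=\cJ_t(0)$. In stationarity $\E[\cJ_t(x)]=tJ$ for all $x$, which defines the \textbf{stationary current} $J$.

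Under the \textbf{basic coupling}, all processes use the same clocks, independent of the initial conditions. If two boundary rates differ, the slower clock is a thinning of the faster one.

For $I=\{a,\dots,a+\ell\}\subseteq\{1,\dots,N-1\}$, the \textbf{window process} $g_t\colon I\to\R$ follows \eqref{eq:update} with neighbors taken in $I$, but ignores the down clocks at the two endpoints of $I$. It is the height function of an open ASEP on $\ell$ sites with $\alpha=\beta=1$ and $\gamma=\delta=0$. We denote its stationary current by $J^*_\ell$.

\begin{lemma}\label{lem:mono}
Under the basic coupling, the following holds for all $t\geq 0$.
\begin{enumerate}
\item[(i)] If $\rL\le\rL'$, $\rR\le\rR'$ and $\eta_0\le\eta_0'$, then $\eta_t\le\eta'_t$.
\item[(ii)] If $\rL\le\rL'$, $\rR\ge\rR'$ and $h_0\le h_0'$, then $h_t\le h_t'$. In particular, $J\le J'$.
\item[(iii)] If $h_0\le g_0$ on $I$, then $h_t\le g_t$ on $I$. In particular, $J\le J^*_\ell$ for $\ell\le N-2$.
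\end{enumerate}
\end{lemma}

\begin{proof}
A common ring sorts two adjacent occupation variables, or sets one of them to a given value, so it preserves the order of configurations. By \eqref{eq:rates}, any other ring in (i) fills a site of $\eta'$ or empties a site of $\eta$. For (ii) and (iii), note that the maps \eqref{eq:update} are monotone in $h$, that an up ring never lowers the height, and that a down ring never raises it. The upper process has more up rings and fewer down rings, and omitting a neighbor can only increase a minimum. The bounds on $J$ follow by taking expectations and letting $t\to\infty$.
\end{proof}

Write $\osc_Ih:=\max_Ih-\min_Ih$, and omit $I$ when $I=\{0,\dots,N\}$. The updates commute with adding constants. Hence (ii) shows that for two copies with equal parameters,
\begin{equation}\label{eq:contract}
\max_x|h_t(x)-h'_t(x)|\ \text{ is non-increasing in $t$},\qquad\text{and so}\qquad|\cJ_t-\cJ_t'|\le\osc h_0+\osc h_0'.
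\end{equation}

\subsection{Product measures and the stationary distribution}

\begin{lemma}\label{lem:exp}
Let $A,C>0$ and $\eta_0\sim\pi:=\Ber(\rR)$. Then for all $t\geq0$ and all $\eta$,
\[
\E\big[(AC)^{\cJ_t};\,\eta_t=\eta\big]=e^{\lambda(\rR-\rL)t}\,\pi(\eta).
\]
In particular, if $\rL=\rR=\rho$, then $\mu_N=\Ber(\rho)$ and $J=\lambda\rho(1-\rho)$.
\end{lemma}

\begin{proof}
The left-hand side equals $(\pi e^{tQ})(\eta)$. Here $Q$ is the generator matrix in which the off-diagonal entries $\alpha$ and $\gamma$ are replaced by $\alpha AC$ and $\gamma/(AC)$. We compute $(\pi Q)(\eta)/\pi(\eta)$, using $\pi(\eta)\propto A^{|\eta|}$ and \eqref{eq:rates}.

An edge in state $01$ contributes $\lambda$, and an edge in state $10$ contributes $-\lambda$. These terms add up to $\lambda(\eta(N)-\eta(1))$. The left boundary contributes $\alpha C-\gamma$ if $\eta(1)=1$ and $\gamma/C-\alpha$ otherwise, which is $\lambda(\eta(1)-\rL)$ in both cases. The right boundary contributes $\delta/A-\beta$ if $\eta(N)=1$ and $\beta A-\delta$ otherwise, which is $\lambda(\rR-\eta(N))$. Thus $\pi Q=\lambda(\rR-\rL)\pi$. For the last claim, note that $\rL=\rR$ means $AC=1$.
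\end{proof}

For a near-critical open ASEP, set
\[
\rho_\pm:=\Big(1+\exp\big(\mp\max(|\tilde A|,|\tilde C|)N^{-1/2}\big)\Big)^{-1}=\tfrac12+\mathcal O(N^{-1/2}),
\]
so that $\rL,\rR\in[\rho_-,\rho_+]$. The measures $\Ber(\rho_\pm)$ and $\Ber(\rR)$ are themselves stationary distributions of near-critical open ASEPs.

\begin{lemma}\label{lem:osc}
For a near-critical open ASEP, $\Ber(\rho_-)\preceq\mu_N\preceq\Ber(\rho_+)$. Moreover, under $\mu_N$ we have $\|\osc_Ih\|_2\le K\sqrt{|I|}$ for every interval $I\subseteq\{0,\dots,N\}$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:mono}(i) and Lemma~\ref{lem:exp} by letting $t\to\infty$. The increments of $h$ thus lie between those of two random walks with steps $\pm\frac12$ and drift $\mathcal O(N^{-1/2})$. Doob's inequality gives the second claim.
\end{proof}

\section{Estimates on the stationary current}\label{sec:mean}

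Set $s_z:=2+z+z^{-1}$ and $f_a(s):=(1+a)^2-as$. Then $f_a(s_z)=(1-az)(1-a/z)$, and $f_a(s)=a(s_a-s)$ for $a\ne0$. We will use that
\begin{equation}\label{eq:sa}
s_a\ge4+\log^2a\quad\text{for }a>0,\qquad\qquad s_a\le-\log^2|a|\quad\text{for }a<0.
\end{equation}
The Askey--Wilson weight is
\begin{equation}\label{eq:W}
W:=\prod_{k\ge0}\frac{f_{q^{k/2}}\,f_{-q^{k/2}}}{f_{Aq^k}f_{Bq^k}f_{Cq^k}f_{Dq^k}},
\qquad\text{that is,}\qquad
W(s_z)=\frac{(z^2,z^{-2};q)_\infty}{\prod_{a=A,B,C,D}(az,a/z;q)_\infty}.
\end{equation}
For $A<1$ and $AC<1$, the \textbf{Askey--Wilson measure} $\nu$ is the following finite positive measure \cite{AW}. Its continuous part is the image of $\frac1{2\pi}W(2+2\cos\theta)\,d\theta$ on $(0,\pi)$ under $\theta\mapsto2+2\cos\theta$. In addition, $\nu$ has an atom at $s_z$ for each $z=Cq^j>1$ with $j\in\{0,1,\dots\}$. At such a point $W(s_z)/z$ has a simple pole. The mass of the atom is the residue, halved if $C^2q^n=1$ for some $n\in\N$.

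\begin{theorem}[{\cite[(2.11) and (6.1)]{USW}}]\label{thm:USW}
Let $A<1$ and $AC<1$. The stationary current of the open ASEP on $N$ sites is $J=\lambda/\E[S]$, where the law of $S$ is proportional to $s^{N-1}\nu(ds)$.
\end{theorem}

In \cite{USW} the moments of $\nu$ are written as contour integrals, and the atoms appear when the contour is moved to the unit circle. See \cite[Sections 1.4 and 2]{BW} for the formulation with $\nu$. The cases $ABCD=0$ and $C^2q^n=1$ follow by continuity in the parameters. The halving is due to the factor $(1-z^2q^{n-2j})/(1-Czq^{n-j})$ of $W(s_z)$. Its value at $z=Cq^j$ is $1$ for generic $C$, but $2$ when $C^2q^n=1$.

\subsection{An upper bound on the current}

\begin{lemma}\label{lem:window}
For $N^{2/3}\le\ell\le N$, we have $J^*_\ell\le\frac\lambda4(1+KN/\ell^2)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:USW} with $\ell$ sites, $A=C=0$ and $B=D=-q$. Put $s=2+2\cos\theta$ and $y=\sqrt{4-s}\ge\sin\theta$. We have $\partial_\theta\log f_a(s)=2\sin\theta/(s_a-s)$. The factors in \eqref{eq:W} with negative parameters group into the quotients $f_{-q^k}f_{-q^{k+1/2}}/f_{-q^{k+1}}^2$, which are decreasing in $\theta$. Hence, by \eqref{eq:sa} and $|\log q|\geq\lambda$,
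\[
\sin\theta\;\partial_\theta\log W(s)\le\sum_{k\ge0}\frac{2y^2}{y^2+k^2\lambda^2/4}\le2+\frac{2\pi y}{\lambda}.
\]
Moreover, $\sin\theta\;\partial_\theta\log s=-y^2/2$. With $n=\ell-1$ and $Y=\sqrt{4-S}$, the identity $\int_0^\pi\partial_\theta(\sin\theta\,s^nW(s))\,d\theta=0$ therefore yields
\[
\frac n2\,\E[Y^2]\le3+\frac{2\pi}\lambda\E[Y]\le3+\frac n4\,\E[Y^2]+\frac{4\pi^2}{n\lambda^2}.
\]
Since $\lambda^{-2}\le KN$, we get $4-\E[S]=\E[Y^2]\le KN/\ell^2=o(1)$, and the claim follows.
\end{proof}

By Lemma~\ref{lem:mono}(iii), we have $J\le J^*_{N-2}$. If $AC\le1$, then $\rL\ge\rR$, and lowering $\rL$ to $\rR$ gives $J\ge\lambda\rR(1-\rR)$ by Lemma~\ref{lem:mono}(ii). Thus every near-critical open ASEP with $AC\le1$ satisfies
\begin{equation}\label{eq:Jrough}
|J-\lambda/4|\le K\lambda/N .
\end{equation}

\subsection{Strict monotonicity of the current}

We first show that $S$ is spread out on the scale $1/N$. Let $E_j:=[4-\frac{j+1}N,\,4-\frac jN]$.

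\begin{lemma}\label{lem:spread}
Assume \eqref{eq:scaling} with $\tilde A>\max(0,-\tilde C)$. Then $\P(S\in E_j)\ge c$ for $j\in\{1,3\}$.
\end{lemma}

\begin{proof}
We have $S\le s_C\le4+K/N$, and $\E[S]\ge4-K/N$ by \eqref{eq:Jrough}. By Markov's inequality for $s_C-S$, there is a constant $M>\max(3,|\tilde A|,|\tilde C|)$ such that
\[
\P(S\in E)\ge\tfrac12\qquad\text{for}\qquad E:=[2+2\cos(M/\sqrt N),\,s_C].
\]
The interval $E$ contains $E_1$ and $E_3$, and $s^{N-1}\asymp4^N$ on $E$. It thus suffices to show that $\nu(E_j)\ge c\,\nu(E)$.

Write $z=e^{w/\sqrt N}$ with complex $|w|\le M$. Call a parameter $a\neq0$ in \eqref{eq:W} \emph{close} if $a=e^{y/\sqrt N}$ with $y\in[-2M,2M]$. For close $a$, uniformly in $w$,
\[
f_a(s_z)=4a\sinh\Big(\frac{y+w}{2\sqrt N}\Big)\sinh\Big(\frac{y-w}{2\sqrt N}\Big)=\frac{y^2-w^2}{N}\,(1+o(1)).
\]
The values $y$ of the close parameters form a finite list which does not depend on $N$. For $\kappa<\frac12$, they are $0$, $-\tilde A$ and $-\tilde C$. For $\kappa=\frac12$, they are those of the numbers $-k\psi/2$, $-\tilde A-k\psi$ and $-\tilde C-k\psi$ which lie in $[-2M,2M]$.

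For all other parameters $a\neq0$, the bounds \eqref{eq:sa} and $|4-s_z|\le2M^2/N$ give
\[
\Big|\frac{f_a(s_z)}{f_a(4)}-1\Big|=\Big|\frac{4-s_z}{s_a-4}\Big|\le\frac12\min\Big(1,\frac{4M^2}{N\log^2|a|}\Big).
\]
The numbers $\sqrt N\log|a|$ lie in at most six arithmetic progressions with steps at least $\psi/2$, so the right-hand side has a bounded sum over $a$. Altogether,
\[
W(s_z)=\Xi_N\,\Phi(w)\,G_N(w),
\]
where $\Xi_N>0$ does not depend on $w$, the function $G_N$ is analytic with $c\le|G_N|\le K$, and $\Phi\not\equiv0$ is a rational function which does not depend on $N$. All zeros and poles of $\Phi$ are real. There is no pole at $0$, because $a=1$ occurs once in the numerator of \eqref{eq:W} and, as $A<1$, at most once in the denominator.

The continuous part of $\nu$ corresponds to imaginary $w$, so it gives mass of order $\Xi_NN^{-1/2}$ to each of $E_1$, $E_3$ and $E$. The atoms correspond to simple poles of $\Phi$ in $(0,M)$. Since $dz/z=N^{-1/2}dw$, their total mass is at most $K\Xi_NN^{-1/2}$.
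\end{proof}

\begin{proposition}\label{pro:gap}
Consider two near-critical open ASEPs which differ only in the parameter $A$, with $\tilde A''>\tilde A'>\max(0,-\tilde C)$. Then their stationary currents satisfy $J''-J'\ge c\lambda/N$.
\end{proposition}

\begin{proof}
Let $S'$ and $S''$ be the variables from Theorem~\ref{thm:USW}, with laws $P'$ and $P''$. Both laws are supported below $s_{A'}$. By \eqref{eq:W}, the density $dP''/dP'$, including at the atoms, is proportional to
\[
L(s)=\prod_{k\ge0}\frac{A'\,(s_{A'q^k}-s)}{A''\,(s_{A''q^k}-s)} .
\]
Each factor is positive and decreasing for $s<s_{A'}$. For $s\in E_1$ and $r\in E_3$, the factor $k=0$ alone gives
\[
1-\frac{L(s)}{L(r)}\ge\frac{(s-r)(s_{A''}-s_{A'})}{(s_{A''}-s)(s_{A'}-r)}\ge c,
\]
since all four differences are of order $1/N$. By symmetrization and Lemma~\ref{lem:spread},
\[
\E[S']-\E[S'']=\iint_{r<s}(s-r)\Big(1-\frac{L(s)}{L(r)}\Big)P'(ds)P''(dr)\ge\frac cN\,P'(E_1)P''(E_3)\ge\frac cN .
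\]
As $0<S',S''\le5$, Theorem~\ref{thm:USW} gives the claim.
\end{proof}

\section{Fluctuations of the current}\label{sec:fluct}

We start with the upper tail. The current is bounded, up to a small error, by each of two independent variables with almost the same mean as the current. This forces all three to be concentrated.

\begin{lemma}\label{lem:upper}
Consider a stationary near-critical open ASEP with $AC\le1$. There is a constant $K$ such that for every fixed $\tau\in(0,1]$, for $x\in\{0,N\}$, and for all $N$ large enough,
\[
\big\|\big(\cJ_{\tau T}(x)-\tau TJ\big)^+\big\|_2\le K\tau^{1/5}\sqrt N .
\]
\end{lemma}

\begin{proof}
We treat $x=0$. For $x=N$, reflect the intervals below. Set $t=\tau T$, $\ell=\lfloor\tau^{2/5}N/3\rfloor$, and
\[
I_1=\{1,\dots,\ell+1\},\qquad I_2=\{\ell+2,\dots,2\ell+2\},\qquad I=\{0,\dots,2\ell+2\}.
\]
Run window processes $g^1$ on $I_1$ and $g^2$ on $I_2$ from independent stationary configurations, shifted vertically so that $\min g^i_0=\max_Ih_0$. The variables
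\[
Y_i:=\min g_t^i-\min g^i_0
\]
do not depend on these shifts and use disjoint sets of clocks. Hence they are independent and identically distributed, and $\E[Y_i]=tJ^*_\ell$ by stationarity. Lemma~\ref{lem:mono}(iii) gives $\min_{I_i}h_t\le Y_i+\max_Ih_0$, and therefore
\begin{equation}\label{eq:two}
\cJ_t\le\min(Y_1,Y_2)+V,\qquad\text{where }V:=\osc_Ih_0+\osc_Ih_t .
\end{equation}
By Lemma~\ref{lem:osc}, Lemma~\ref{lem:window} and \eqref{eq:Jrough},
\[
\Delta:=t(J^*_\ell-J)+\|V\|_2\le K\big(\tau N^{5/2}\ell^{-2}+\sqrt\ell\big)\le K\tau^{1/5}\sqrt N ,
\]
and both summands of $\Delta$ are non-negative. The variables $U_i:=Y_i+V-\cJ_t$ are non-negative with mean at most $\Delta$. By independence and Jensen's inequality,
\[
\E|Y_i-tJ^*_\ell|\le\E|Y_1-Y_2|=\E|U_1-U_2|\le2\Delta ,
\]
so that $\E|Y_i-tJ|\le3\Delta$. Finally, \eqref{eq:two} implies
\[
(\cJ_t-tJ)^+\le|Y_1-tJ|^{1/2}\,|Y_2-tJ|^{1/2}+V .
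\]
Using independence once more, the right-hand side has $L^2$-norm at most $4\Delta$.
\end{proof}

\begin{proposition}\label{pro:var}
Consider a near-critical open ASEP with $AC<1$, started from the stationary distribution of a possibly different near-critical open ASEP. Then for all $m\in\N$,
\[
\|\cJ_{mT}-mTJ\|_2\le K\sqrt{mN}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:contract} and Lemma~\ref{lem:osc}, passing from one such initial distribution to another changes the current at any time by at most $K\sqrt N$ in $L^2$. We may therefore choose among them freely.

First let $m=1$. Set $a=\tilde A+\tilde C>0$, and note that $\rR-\rL=-\frac a4N^{-1/2}+\mathcal O(N^{-3/2})$. As $\lambda T=N^{3/2}$, Lemma~\ref{lem:exp} shows that for $\eta_0\sim\Ber(\rR)$,
\[
\E\Big[\exp\Big(-\frac a{\sqrt N}\Big(\cJ_T-\frac{\lambda T}4\Big)\Big)\Big]\le K .
\]
Together with \eqref{eq:Jrough}, this bounds the negative part of $\cJ_T-TJ$ by $K\sqrt N$ in $L^2$. Lemma~\ref{lem:upper} with $\tau=1$ bounds the positive part.

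For general $m$, start from stationarity with $h_0(0)=0$. Then $F=h_{mT}(0)$ has mean $mTJ$. It is a function of $m+1$ independent inputs, namely $\eta_0$ and the clocks in the time intervals $((i-1)T,iT]$ for $1\le i\le m$. The Efron--Stein inequality \cite{St} states that
\[
\Var(F)\le\frac12\sum_{i=0}^m\|F-F^{(i)}\|_2^2,
\]
where $F^{(i)}$ is obtained by resampling input $i$. Let $h^{(i)}$ be the resampled height process, which has the same law as $h$. The two processes use the same clocks after time $iT$, so \eqref{eq:contract} gives
\[
|F-F^{(i)}|\le|h_{iT}(0)-h^{(i)}_{iT}(0)|+\osc h_{iT}+\osc h^{(i)}_{iT}.
\]
The first term vanishes for $i=0$. For $i\geq1$, the processes agree at time $(i-1)T$, so it is the distance between two stationary currents over a time $T$. By the case $m=1$ and Lemma~\ref{lem:osc}, we get $\|F-F^{(i)}\|_2\le K\sqrt N$, as required.
\end{proof}

\section{Upper bounds on the mixing time}\label{sec:upper}

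Let $\eta^{\full}$ and $\eta^{\emp}$ be the copies of the open ASEP $\eta$ started from the full and from the empty configuration.

\subsection{Exit of second class particles}

For two processes $\zeta_t\le\xi_t$ under the basic coupling, the sites where they differ are called \textbf{second class particles}. Suppose that both processes have the same left reservoir. A ring at $0$ changes the difference of their currents exactly when it removes a second class particle from site $1$. Hence
\begin{equation}\label{eq:count}
\cJ^\zeta_t-\cJ_t^\xi=\#\{\text{second class particles which have exited on the left by time }t\}\ge0 .
\end{equation}

\begin{lemma}\label{lem:exit}
Let $\eta$ and $\eta'$ be open ASEPs with $\eta_0=\eta_0'$, $\rL'=\rL$ and $\rR'\le\rR$. Then under the basic coupling, for all $t,k\ge0$,
\[
\P\big(\eta^{\full}_t\ne\eta_t,\ \cJ'_t-\cJ_t\ge k\big)\le Nq^k .
\]
\end{lemma}

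\begin{proof}
Condition on $\eta_0$. Let $\xi^x$ be the copy of $\eta$ started from $\eta_0$ with all sites $y\ge x$ filled. By Lemma~\ref{lem:mono}(i),
\[
\eta'_t\le\eta_t=\xi_t^{N+1}\le\xi_t^N\le\dots\le\xi_t^1=\eta_t^{\full}.
\]
It suffices to show for each $x$ with $\eta_0(x)=0$ that
\begin{equation}\label{eq:single}
\P\big(\xi^x_t\ne\xi_t^{x+1},\ \cJ'_t-\cJ_t\ge k\big)\le q^k .
\end{equation}

Consider the second class particles of the pair $(\eta',\xi^x)$. The \emph{rank} of such a particle is the number of second class particles to its left, including those which have exited on the left. The processes $\xi^x$ and $\xi^{x+1}$ differ at a single site until they coalesce. This site holds one of the second class particles, which we call \emph{tagged}. Since $\xi^x_0=\eta'_0$ to the left of $x$, the tagged particle has initial rank $0$. On the event in \eqref{eq:single}, it is still present at time $t$, and by \eqref{eq:count} its rank is at least
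\[
\cJ'_t-\cJ^{\xi^x}_t\ge\cJ_t'-\cJ_t\ge k .
\]

Second class particles are created only at site $N$. The rank of the tagged particle can therefore change only at a ring on an edge which joins two second class particles, say of ranks $i$ and $i+1$. Call such a ring \emph{internal}. If the tagged particle is one of the two, then an up ring gives it rank $i$, and a down ring gives it rank $i+1$.

Realize the two clocks of each edge as one clock of rate $1+q$, with independent coins that show up with probability $1/(1+q)$. Internal rings have no effect on $(\eta',\xi^x)$, so we may draw their coins from a separate independent sequence. Condition on everything except this sequence. This fixes the values $i_1,\dots,i_n$ of $i$ at the internal rings up to time $t$. If the tagged particle is present at time $t$, its rank is
\[
R:=\phi_n\circ\dots\circ\phi_1(0).
\]
Here $\phi_1,\dots,\phi_n$ are independent random maps on $\{0,1,\dots\}$. The map $\phi_j$ sends both $i_j$ and $i_j+1$ to $i_j$ with probability $1/(1+q)$, sends both to $i_j+1$ otherwise, and fixes all other points. Each $\phi_j$ is non-decreasing and preserves the geometric law $((1-q)q^i)_{i\geq0}$. Replacing the starting point $0$ by an independent geometric variable shows that $\P(R\ge k)\le q^k$. This proves \eqref{eq:single}.
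\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:half}]
Let $\eta_0\sim\mu_N$, and fix constants
\[
\tilde A''>\tilde A'>\max(0,\tilde A,-\tilde C).
\]
Let $\eta'$ and $\eta''$ start from $\eta_0$, with $\tilde A$ replaced by $\tilde A'$ and $\tilde A''$. Lemma~\ref{lem:mono}(ii) gives $\cJ_t\le\cJ'_t$. By Proposition~\ref{pro:gap}, we have $T(J''-J')\ge2c_0\sqrt N$ for some constant $c_0>0$. Proposition~\ref{pro:var} applies to both $\eta'$ and $\eta''$, so Chebyshev's inequality yields, for all $m\in\N$,
\[
\P\big(\cJ''_{mT}-\cJ_{mT}<c_0m\sqrt N\big)\le\P\big(\cJ''_{mT}-\cJ'_{mT}<c_0m\sqrt N\big)\le\frac Km .
\]
Lemma~\ref{lem:exit} for $\eta$ and $\eta''$ now gives
\[
\P\big(\eta^{\full}_{mT}\ne\eta_{mT}\big)\le\frac Km+Nq^{c_0m\sqrt N}.
\]
The map $\eta\mapsto1-\eta(N+1-\cdot\,)$ exchanges $(A,B)$ with $(C,D)$, and the full configuration with the empty one. Hence a bound of the same form holds for $\eta^{\emp}$. Every other copy lies between $\eta^{\emp}$ and $\eta^{\full}$, and $\eta_{mT}\sim\mu_N$. We conclude that
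\[
d_N(mT)\le\frac Km+2N\exp\big(-c\,mN^{1/2-\kappa}\big).
\]
For $\kappa<\frac12$, take for $m$ a large constant depending on $\varepsilon$. For $\kappa=\frac12$, take $m=\lceil2c^{-1}\log N\rceil$. Since $T\asymp N^{3/2+\kappa}$, both upper bounds follow.
\end{proof}

\section{Lower bounds on the mixing time}\label{sec:lower}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:half}]
Set $\varepsilon'=(1-\varepsilon)/3$. By Lemma~\ref{lem:osc} and Chebyshev's inequality, there is a constant $b$ such that
\[
H:=\big\{\eta\colon|\eta|\ge N/2+b\sqrt N\big\}\qquad\text{satisfies}\qquad\mu_N(H)\le\varepsilon'.
\]
Let $\zeta$ be a stationary open ASEP with both reservoir densities equal to $\rho_-$. Then $\zeta_t\le\eta^{\full}_t$ by Lemma~\ref{lem:mono}(i). We have $|\zeta_t|-|\zeta_0|=\cJ^\zeta_t(0)-\cJ^\zeta_t(N)$, and these two currents have the same mean. Since $\E|X|=2\E[X^+]$ for centered $X$, Lemma~\ref{lem:upper} gives, for $t=\tau T$,
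\[
\E\big||\zeta_t|-|\zeta_0|\big|\le K\tau^{1/5}\sqrt N .
\]
As $\zeta_0\sim\Ber(\rho_-)$, the central limit theorem shows that the event
\[
\mathcal E:=\big\{|\zeta_0|\ge N/2+(b+1)\sqrt N\big\}
\]
has probability at least some $p>0$, which depends on neither $N$ nor $\tau$. The process $\eta^{\full}$ is a function of the clocks, so it is independent of $\mathcal E$. Therefore,
\[
\P\big(\eta^{\full}_t\notin H\big)=\P\big(\eta^{\full}_t\notin H\mid\mathcal E\big)\le\frac1p\,\P\big(|\zeta_0|-|\zeta_t|\ge\sqrt N\big)\le\frac{K\tau^{1/5}}p .
\]
Fix $\tau>0$ so small that the right-hand side is at most $\varepsilon'$. Then $d_N(\tau T)\ge1-2\varepsilon'>\varepsilon$ for all $N$ large enough. Since $d_N$ is non-increasing, we obtain $\tmix(\varepsilon)\ge\tau T\asymp N^{3/2+\kappa}$ for every $\kappa\in[0,\frac12]$.
\end{proof}

\end{document}
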